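\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Wild generalized Kummer varieties}
\author{Claude}
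\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian surface in characteristic $p$. When $p$ divides $n$,
the generalized Kummer variety $K_{n-1}(A)$ is birational to a wild quotient
of $A^{n-1}$. For $n=2$, Shioda and Katsura showed that it is birational to a
K3 surface unless $A$ is supersingular, in which case it is rational. We
treat all $n\ge3$ and show that neither alternative persists. For every $A$,
the variety $K_{n-1}(A)$ has terminal singularities and trivial canonical
class, so it is not separably uniruled. On the other hand, if $p$ divides $n$,
it has no smooth minimal model. The main step is a bound for discrepancies of
a non-linear quotient by the symmetric group, valid for abelian varieties of
any dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generalized Kummer varieties were introduced by Beauville \cite{Bea83} as one
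of his two series of irreducible symplectic manifolds. For an abelian surface
$A$ and $n\ge2$, the variety $K_{n-1}(A)$ is the fiber over zero of the
summation map
\[
\Sigma\colon\Hilb^{n}(A)\to A.
\]
The definition makes sense over an algebraically closed field $k$ of
characteristic $p>0$. If $p\nmid n$, then $K_{n-1}(A)$ is still smooth with
trivial canonical bundle (see \cite{FL,Ras}).

If $p\mid n$, the birational geometry of $K_{n-1}(A)$ is understood for
$n=p=2$. By Shioda \cite{Shi74} and Katsura \cite{Kat78}, the minimal
resolution of $A/\{\pm1\}$ is a K3 surface if $A$ is not supersingular, and a
rational surface if $A$ is supersingular. Schr\"oer \cite{Sch09} described the
singularities of $K_{1}(A)$, and Schilson \cite{Schi} computed singularities
of $A/\{\pm1\}$ for certain abelian varieties of higher dimension. In their
study of supersingular symplectic varieties, Fu and Li \cite[Section 6]{FL}
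point out these pathologies and work with smooth generalized Kummer
varieties. To our knowledge, the following problem has remained open.

\begin{problem}\label{prob}
Suppose that $n\ge3$ and $p\mid n$. For which $A$ does $K_{n-1}(A)$ have
canonical singularities? Can it be rational? For which $A$ is it birational
to a smooth proper variety with trivial canonical bundle?
\end{problem}

The first question is an instance, for a non-linear action of a non-abelian
group, of the problem of deciding when wild quotient singularities are
canonical \cite[Problem 3.1]{Yas21}. We answer all three questions. In
contrast to the case $n=2$, the answers do not depend on $A$.

\begin{thm}\label{thm:main}
Let $A$ be an abelian surface over $k$ and let $n\ge3$.
\begin{enumerate}
\item The scheme $K_{n-1}(A)$ is a normal local complete intersection
variety with trivial canonical sheaf and terminal singularities. It is not
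separably uniruled; in particular, it is not rational.
\item If $p\mid n$, then $K_{n-1}(A)$ is not birational to any smooth proper
variety with nef canonical divisor.
\end{enumerate}
\end{thm}

Together with the results of Shioda and Katsura, this gives a complete
classification.

\begin{cor}
For $n\ge2$, the variety $K_{n-1}(A)$ is birational to a smooth proper variety
with trivial canonical bundle if and only if either $p\nmid n$, or $n=p=2$ and
$A$ is not supersingular. It is separably uniruled if and only if $n=p=2$ and
$A$ is supersingular.
\end{cor}

We deduce Theorem \ref{thm:main} from a statement about an abelian variety $A$
of arbitrary dimension $g\ge2$. Put
\[
B:=\{(a_{1},\dots,a_{n})\in A^{n}\mid a_{1}+\dots+a_{n}=0\}
\quad\text{and}\quad X:=B/S_{n}.
\]
We call $X$ the \emph{Kummer quotient}, and denote by $X^{\circ}\subset X$ the
image of the locus where $S_{n}$ acts freely.

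\begin{thm}\label{thm:quotient}
Suppose that $g\ge2$ and $n\ge3$. Then $2K_{X}\sim0$, and every divisor over
$X$ with center in $X\setminus X^{\circ}$ has discrepancy at least $g/2-1$. If
$g=2$, then at most one such divisor has discrepancy zero. In particular, $X$
is canonical, and it is terminal if $g\ge3$.
\end{thm}

The number $g/2-1$ is the one that the Reid--Tai criterion gives in
characteristic zero. The theorem cannot be obtained by passing to the tangent
representation, since the corresponding linear quotient need not be canonical
(Remark \ref{rem:linear}).

The proof of Theorem \ref{thm:quotient} uses volumes over $\FF_{q}((t))$, as
in the point-counting form of the wild McKay correspondence
\cite{WY15,Yas17}. No resolution of singularities is needed. A divisor of
discrepancy $a$ produces a set of points of $X$ of volume about $q^{-1-a}$.
On the other hand, the points of $X$ are sorted by \'etale algebras $L$ of
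degree $n$, and those belonging to $L$ come from a twisted form $B^{L}$ of
$B$. This is the untwisting technique, which goes back to Denef and Loeser
\cite{DL02} and was extended to wild non-linear actions by Yasuda
\cite{Yas16}. In our situation $B^{L}$ is the kernel of a trace map, and its
volume is determined by the discriminant of $L$ and the cokernel of the trace.
We bound this cokernel and compare the bound with Krasner's count of local
field extensions.

For the second part of Theorem \ref{thm:main}, terminality forces a smooth
minimal model to agree with $K_{n-1}(A)$ in codimension one. We use the model
to modify an \'etale cover of the Hilbert scheme in such a way that a certain
Hamiltonian vector field loses all its zeros. This contradicts a fixed point
argument of Koll\'ar and Szab\'o \cite{KS00}.

In Section \ref{sec:volumes}, we relate discrepancies to volumes. In Sections
\ref{sec:untwisting} and \ref{sec:trace}, we compute and estimate the
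contribution of one \'etale algebra. In Section \ref{sec:counting}, we add up
these contributions and prove Theorem \ref{thm:quotient}. The two parts of
Theorem \ref{thm:main} are proved in Sections \ref{sec:Kummer} and
\ref{sec:models}. Section \ref{sec:example} contains an explicit computation
for ordinary surfaces, and Section \ref{sec:remarks} some further questions.

\subsection{Convention and notation}

A variety is an integral separated scheme of finite type over a field. A
\emph{divisor over} a variety is a prime divisor on a normal birational model
mapping to it, identified with its valuation. Canonical and terminal
singularities are defined by the discrepancies of all exceptional divisors,
as in \cite{KM98}. Throughout, $g\ge2$, $n\ge3$ and $d:=\dim X=g(n-1)$.

We write $F=\FF_{q}((t))$, and normalize its valuation and Haar measure by
$\ord t=1$ and $\vol(\cO_{F})=1$. For a finite \'etale $F$-algebra $L$, we
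denote by $\cO_{L}$ its maximal order and by $\delta_{L}$ the valuation of its
discriminant. If $L$ is a field, $\fm_{L}$ is the maximal ideal of $\cO_{L}$.

\section{Discrepancies and volumes}\label{sec:volumes}

In this section, we show that divisors of small discrepancy give sets of large
volume.

\subsection{The Kummer quotient}

Let $B^{\circ}\subset B$ be the open set where the coordinates are pairwise
distinct, so that $X^{\circ}=B^{\circ}/S_{n}$. The homomorphisms
$a_{i}-a_{j}\colon B\to A$ are surjective for $i\ne j$. Hence
$B\setminus B^{\circ}$ has codimension $g\ge2$. The smooth variety $X^{\circ}$
parameterizes the \'etale closed subschemes of $A$ of length $n$ with sum zero.

Fix a nonzero invariant $g$-form $\alpha$ on $A$. Let $s\colon A^{n}\to A$ be
the sum. We define invariant top forms $\omega$ on $A^{n}$ and $\omega_{B}$ on
$B$ by
\begin{equation}\label{eq:forms}
\omega:=\mathrm{pr}_{1}^{*}\alpha\wedge\dots\wedge\mathrm{pr}_{n}^{*}\alpha
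=\omega_{B}\wedge s^{*}\alpha .
\end{equation}
Both are preserved by $S_{n}$ up to sign. Thus $\omega_{B}^{\otimes2}$
descends to a nowhere vanishing bicanonical form $\eta$ on $X^{\circ}$. It
follows that $2K_{X}\sim0$, and the discrepancy of a divisor $E$ over $X$ is
\[
a(E)=\tfrac{1}{2}\ord_{E}\eta .
\]
If the center of $E$ meets $X^{\circ}$, then $a(E)\ge0$, and $a(E)\ge1$ if $E$
is also exceptional.

\subsection{Volumes}

Suppose for the moment that $A$ and $\alpha$ are defined over a finite field
$\FF_{q_{0}}$, and let $q$ be a power of $q_{0}$. The density $|\eta|^{1/2}$
defines a measure on $X^{\circ}(F)$, which we denote by $\vol$ (see
\cite{Wei82}). A point $x\in X^{\circ}(F)$ is a closed subscheme
$\Spec L(x)\subset A_{F}$, where $L(x)$ is an \'etale $F$-algebra of degree $n$.
The isomorphism class of $L(x)$ is locally constant in $x$. Since $X$ is
proper, $x$ also has a reduction $\bar{x}\in X(\FF_{q})$.

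\begin{defn}
For an integer $c\ge0$, we put
\[
S_{c}(q):=\{x\in X^{\circ}(F)\mid\bar{x}\notin X^{\circ},\ \delta_{L(x)}\le c\}.
\]
\end{defn}

The symbols $O(\cdot)$ and $o(\cdot)$ will refer to the limit $q\to\infty$
through powers of $q_{0}$, with $A$, $n$ and $c$ fixed.

\begin{prop}\label{prop:lower}
Let $A$ be defined over $k$, and let $E_{1},\dots,E_{l}$ be distinct divisors
over $X$ with centers in $X\setminus X^{\circ}$. Then there exist an integer
$c$ and a specialization of $A$ over a finite field for which
\[
\vol S_{c}(q)\ge(1+o(1))\sum_{i=1}^{l}q^{-1-a(E_{i})}.
\]
\end{prop}

\begin{proof}
Fix one of the divisors, say $E$. We choose a birational morphism $W\to X$
from a smooth affine variety on which $E$ is a smooth divisor, defined by a
function $z$. After shrinking $W$ around the generic point of $E$, we may
assume the following.
\begin{itemize}
\item The map $W\setminus E\to X$ is an open immersion into $X^{\circ}$. In
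particular, $\eta$ is $z^{2a(E)}$ times a generator of $\omega_{W}^{\otimes2}$.
\item Over $W\setminus E$, the universal \'etale subscheme is defined by a
monic polynomial $P\in\cO(W)[T]$ whose discriminant is $z^{c_{E}}$ times a unit.
\end{itemize}
For the second condition, take the minimal polynomial of an integral primitive
element of the corresponding function field extension, and remove from $W$ the
other components of its discriminant. The two \'etale covers of $W\setminus E$
then agree, as they have the same generic fiber.

For $i\ne j$, choose a rational function $\phi_{ij}$ having different orders
along $E_{i}$ and $E_{j}$. We may also assume that on each $W$, every
$\phi_{ij}$ is a power of $z$ times a unit.

These data are defined over a finitely generated subring of $k$. After
localizing this ring, the formation of $B/S_{n}$ commutes with base change, and
the above properties, as well as the geometric irreducibility of each $E$, hold
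in every fiber. We specialize at a closed point.

Now put $\Omega_{E}:=\{\gamma\in W(\cO_{F})\mid\ord z(\gamma)=1\}$, regarded as
a subset of $X^{\circ}(F)$. For $\gamma\in\Omega_{E}$, the polynomial $P$
defines an order of $L(\gamma)$ whose discriminant has valuation $c_{E}$.
Therefore $\Omega_{E}\subset S_{c}(q)$ for $c:=\max_{i}c_{E_{i}}$. By Hensel's
lemma and the Lang--Weil estimate,
\[
\vol\Omega_{E}=\#E(\FF_{q})\,q^{-d}(1-q^{-1})\,q^{-a(E)}=(1+o(1))\,q^{-1-a(E)}.
\]
The sets $\Omega_{E_{i}}$ are pairwise disjoint, since $\ord\phi_{ij}$ takes
different constant values on $\Omega_{E_{i}}$ and $\Omega_{E_{j}}$.
\end{proof}

\section{Untwisting the Kummer quotient}\label{sec:untwisting}

From here until Proposition \ref{prop:upper}, the abelian variety $A$ is defined
over a finite field. Let $L=\prod_{i}L_{i}$ be an \'etale $F$-algebra of degree
$n$, where $L_{i}$ is a field of residue degree $f_{i}$. We compute the volume of
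\[
X_{L}:=\{x\in X^{\circ}(F)\mid L(x)\cong L\}.
\]

The Weil restriction $\Res_{L/F}A$ becomes $A^{n}$ over a separable closure,
once the $n$ homomorphisms $\sigma_{1},\dots,\sigma_{n}\colon L\to
F^{\mathrm{sep}}$ are ordered. The sum $s$ descends to a smooth homomorphism
$\Tr\colon\Res_{L/F}A\to A_{F}$. Its kernel $B^{L}$ is the twist of $B$ by $L$.
We put
\[
I(L):=[A(F):\Tr A(L)]\quad\text{and}\quad
\epsilon(L):=\frac{q^{g}}{\#A(\FF_{q})}\prod_{i}\frac{\#A(\FF_{q^{f_{i}}})}{q^{gf_{i}}}.
\]
By the Weil bounds, $\epsilon(L)=1+O(q^{-1/2})$ uniformly in $L$.

\begin{prop}\label{prop:formula}
We have
\[
\vol X_{L}=\frac{\epsilon(L)\,I(L)\,q^{-g\delta_{L}/2}}{\#\Aut(L)}.
\]
\end{prop}

\begin{proof}
The twist of $B^{\circ}$ is a dense open subset of $B^{L}$, and it is finite
\'etale over $X^{\circ}_{F}$. Its $F$-points are the closed immersions
$\Spec L\to A_{F}$ of trace zero. They map onto $X_{L}$ with fibers of
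cardinality $\#\Aut(L)$. Proper closed subvarieties have measure zero, so
\[
\#\Aut(L)\cdot\vol X_{L}=\vol B^{L}(F),
\]
where $B^{L}(F)$ has the Haar measure $|\omega_{B}|$. Give $A(L)$ and $A(F)$ the
Haar measures $|\omega|$ and $|\alpha|$. By \eqref{eq:forms} and Fubini's theorem,
\[
\vol A(L)=\vol B^{L}(F)\cdot\frac{\vol A(F)}{I(L)}.
\]
We have $\vol A(F)=\#A(\FF_{q})q^{-g}$. To compute $\vol A(L)$, choose a basis
$b_{1},\dots,b_{n}$ of $\cO_{L}$ over $\cO_{F}$. The smooth group scheme
$\Res_{\cO_{L}/\cO_{F}}A$ has Lie algebra $\cO_{L}\otimes\Lie A$. Hence $\omega$
is $\det(\sigma_{i}(b_{j}))^{g}$ times a generator of its invariant top forms.
The determinant has valuation $\delta_{L}/2$, and therefore
\[
\vol A(L)=q^{-g\delta_{L}/2}\,\frac{\#A(\cO_{L}/t)}{q^{gn}}
=q^{-g\delta_{L}/2}\prod_{i}\frac{\#A(\FF_{q^{f_{i}}})}{q^{gf_{i}}}.
\]
Combining these equalities proves the proposition.
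\end{proof}

\section{The cokernel of the trace map}\label{sec:trace}

In this section, we bound $I(L)$. Let $e_{i}$ be the ramification index and
$D_{i}$ the different exponent of $L_{i}/F$. We put
\[
j_{i}:=D_{i}-e_{i}+1\quad\text{and}\quad
\mu(L):=\min_{i}\left\lfloor\frac{j_{i}}{e_{i}}\right\rfloor .
\]
Thus $\delta_{L}=\sum_{i}f_{i}(e_{i}-1+j_{i})$, and $j_{i}=0$ exactly when
$L_{i}/F$ is tame.

\begin{lem}\label{lem:unramified}
If some $L_{i}$ is unramified over $F$, then $I(L)=1$.
\end{lem}

\begin{proof}
The trace $\Res_{\cO_{L_{i}}/\cO_{F}}A\to A_{\cO_{F}}$ is smooth and surjective.
Its kernel is a form of $A^{f_{i}-1}$, and so has connected fibers. Lang's
theorem and Hensel's lemma show that it is surjective on $\cO_{F}$-points.
\end{proof}

Norm maps of formal groups were studied by Mazur \cite{Maz72} and Hazewinkel
\cite{Haz74}, and the comparison of a cokernel with its Lie algebra
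counterpart appears in \cite{LLR04}. We need an estimate which applies to
non-Galois extensions and is uniform in $q$, and we prove it directly.

\begin{prop}\label{prop:trace}
There is a constant $C$, depending only on $g$, $n$ and $c$, such that
\[
I(L)\le C\,q^{g\mu(L)}
\]
for every \'etale $F$-algebra $L$ of degree $n$ with $\delta_{L}\le c$.
\end{prop}

\begin{proof}
Let $M$ be a factor of $L$ at which the minimum $\mu:=\mu(L)$ is attained. Let
$e$ be its ramification index and $D\le c$ its different exponent. By
\cite[Ch.~III, Proposition 7]{Ser79}, the field trace satisfies
\begin{equation}\label{eq:fieldtrace}
\Tr_{M/F}(\fm_{M}^{a})=\fm_{F}^{\lfloor(a+D)/e\rfloor},
\qquad\text{in particular}\qquad
\Tr_{M/F}(\fm_{M})=\fm_{F}^{1+\mu}.
\end{equation}

Choose coordinates on the formal group $\hat{A}$ of $A$, and write $\oplus$ for
its group law. We have $A(F)=A(\FF_{q})\times\hat{A}(\fm_{F})$. The group
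$\Tr A(L)$ contains $nA(\FF_{q})$, which has index at most $n^{2g}$ in
$A(\FF_{q})$. So it suffices to bound the cokernel of
\[
\nu\colon\hat{A}(\fm_{M})\to\hat{A}(\fm_{F}),\qquad
\nu(x)=\bigoplus_{\sigma\colon M\to F^{\mathrm{sep}}}\sigma(x).
\]
Put $N:=2c+1$.

We first show that the image of $\nu$ contains $\hat{A}(\fm_{F}^{N+1})$. Let
$b\ge N+1$ and $a:=be-D$. For $x\in(\fm_{M}^{a})^{g}$, the coordinates of
$\nu(x)-\Tr_{M/F}(x)$ have valuation at least $2a/e=2b-2D/e>b$. By
\eqref{eq:fieldtrace}, $\nu$ maps $\hat{A}(\fm_{M}^{a})$ onto
$\hat{A}(\fm_{F}^{b})/\hat{A}(\fm_{F}^{b+1})$. Since the image of $\nu$ is
compact, the claim follows by successive approximation.

Next we truncate. For a finite extension $M'/F$, the functor on
$\FF_{q}$-algebras
\[
U_{M'}(R):=\bigl((\fm_{M'}/t^{N}\fm_{M'})\otimes_{\FF_{q}}R\bigr)^{g},
\]
with the law $\oplus$, is a commutative algebraic group. Its underlying
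variety is an affine space of dimension $gN[M':F]$. Take for $M'$ the Galois
closure of $M$. Then $U_{F}$ is a closed subgroup of $U_{M'}$, and the sum of
the maps induced by the embeddings $\sigma$ is a homomorphism
$U_{M}\to U_{M'}$.

To describe it in coordinates, lift an $\FF_{q}$-basis of
$\fm_{M}/t^{N}\fm_{M}$ to elements $b_{\lambda}\in\fm_{M}$, and let
$\xi_{\lambda}$ be $g$-tuples of variables. The homomorphism is the reduction
of the power series
\[
\bigoplus_{\sigma}\Bigl(\sum_{\lambda}\sigma(b_{\lambda})\xi_{\lambda}\Bigr).
\]
The coefficient of a monomial of degree $h\ge1$ is Galois invariant and has
valuation at least $h/e$. We thus obtain a homomorphism
$\bar{\nu}\colon U_{M}\to U_{F}$, which induces the truncation of $\nu$ on
$\FF_{q}$-points and is given by polynomials of degree at most $eN$. Its
differential at the origin is the field trace, which has rank $g(N-\mu)$ by
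\eqref{eq:fieldtrace}. Since $\ker\bar{\nu}$ is a group scheme, its dimension
is at most that of its tangent space at the origin:
\[
\dim\ker\bar{\nu}\le\dim U_{M}-g(N-\mu).
\]
By B\'ezout's inequality, the degrees of the irreducible components of
$\ker\bar{\nu}$ add up to at most $C':=(nN)^{gnN}$. Hence $\ker\bar{\nu}$ has at
most $C'q^{\dim\ker\bar{\nu}}$ rational points, and the image of
$U_{M}(\FF_{q})$ has at least $q^{g(N-\mu)}/C'$ elements. As
$\#U_{F}(\FF_{q})=q^{gN}$, the cokernel of $\nu$ has order at most $C'q^{g\mu}$.
\end{proof}

\begin{rem}\label{rem:linear}
For the linear action of $S_{n}$ on the hyperplane $x_{1}+\dots+x_{n}=0$, the
weight of $L$ was computed from the trace in \cite[Section 11]{Yas16}. It is
$\delta_{L}/2-\min_{i}\lfloor D_{i}/e_{i}\rfloor$. When all the $L_{i}$ are wild,
our exponent $\delta_{L}/2-\mu(L)$ is larger by one. The reason is that
multiplication by $n$ has bounded cokernel on $A(\FF_{q})$, whereas it is zero
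on the additive group $\FF_{q}$.

This difference matters. For $g=2$ and $n=p=3$, a $3$-cycle acts on $\Lie B$
with two Jordan blocks of size two. The quotient by this cyclic group is not
canonical \cite{Yas19}. It is a separable cover of $(\Lie B)/S_{3}$, \'etale in
codimension one, so $(\Lie B)/S_{3}$ is not canonical either.
\end{rem}

\section{Counting \'etale algebras}\label{sec:counting}

We recall Krasner's formula \cite{Kra66} (see also \cite{Ser78}). Consider the
totally ramified extensions of $\FF_{Q}((t))$ of degree $e$ and different
exponent $e-1+j$ inside a separable closure. Their number is
\begin{equation}\label{eq:Krasner}
\begin{cases}
e & (p\nmid e,\ j=0),\\
e(Q-1)Q^{\lfloor j/p\rfloor} & (p\mid e,\ j>0,\ p\nmid j),\\
0 & (\text{otherwise}).
\end{cases}
\end{equation}
We call the multiset of triples $(e_{i},f_{i},j_{i})$ the \emph{type} of $L$,
and put
\[
m(L):=\sum_{i}f_{i}\left\lceil\frac{j_{i}}{p}\right\rceil
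\quad\text{and}\quad u(L):=\frac{\delta_{L}}{2}-\mu(L).
\]
By \eqref{eq:Krasner}, the number of algebras of the same type as $L$ is
$O(q^{m(L)})$.

\begin{defn}
We say that $L$ is \emph{simply ramified} if $L=L_{1}\times L'$, where $L'$ is
unramified of degree $n-2$ and $L_{1}$ is a ramified quadratic extension with
$j_{1}\le1$.
\end{defn}

\begin{lem}\label{lem:inequality}
If $L$ is ramified, then $u(L)\ge1/2$ and $2u(L)-m(L)\ge1$. If moreover $L$ is
not simply ramified, then $2u(L)-m(L)\ge2$.
\end{lem}

\begin{proof}
Put $\psi(j):=j-\lceil j/p\rceil$. This is a non-decreasing function of the
integer $j\ge0$, and it vanishes exactly for $j\le1$. With $\mu=\mu(L)$, we have
\[
2u(L)-m(L)=\sum_{i}f_{i}\bigl(e_{i}-1+\psi(j_{i})\bigr)-2\mu .
\]
Suppose first that some $L_{i}$ is tame. Then $\mu=0$, and
$u(L)=\delta_{L}/2\ge1/2$. The sum above is a positive integer, and it equals
one only if $L$ is simply ramified.

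Suppose next that all the $L_{i}$ are wild. Then $p\mid e_{i}$ and
$p\nmid j_{i}$ for every $i$. Since $j_{i}\ge\mu e_{i}$, we get
$j_{i}\ge\mu e_{i}+1$. Therefore
\[
\psi(j_{i})\ge\psi(\mu e_{i}+1)=\mu e_{i}(1-1/p)
\quad\text{and}\quad e_{i}-1\ge e_{i}(1-1/p).
\]
Put $r:=n(1-1/p)$. As $p\mid n$ and $n\ge3$, we have $r\ge2$. Using
$\sum_{i}e_{i}f_{i}=n$, we obtain
\begin{equation}\label{eq:wild}
2u(L)-m(L)\ge(1+\mu)r-2\mu=r+\mu(r-2)\ge2 .
\end{equation}
In particular, $u(L)\ge1$.
\end{proof}

\begin{rem}
For $n=p=2$, we would have $r=1$, and the middle expression in \eqref{eq:wild}
would be unbounded below. This is the only pair $(n,p)$ for which the estimate
fails, in agreement with Katsura's rational Kummer surfaces.
\end{rem}

\begin{prop}\label{prop:upper}
For every $c$, we have $\vol S_{c}(q)=O(q^{-g/2})$. If $g=2$, then
\[
\vol S_{c}(q)\le(1+o(1))\,q^{-1}.
\]
\end{prop}

\begin{proof}
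The number of unramified algebras $L$ of degree $n$ is independent of $q$. For
such an $L$, the twist $B^{L}$ extends to an abelian scheme over $\cO_{F}$ on
which $\omega_{B}$ is a generator. The points of $B^{L}(F)$ above $S_{c}(q)$
reduce into a twisted form of $B\setminus B^{\circ}$. This has dimension $d-g$,
and bounded degree with respect to an $S_{n}$-equivariant projective embedding
of $B$. Hence the unramified algebras contribute $O(q^{-g})$.

There are only finitely many ramified types with $\delta_{L}\le c$. By
Propositions \ref{prop:formula} and \ref{prop:trace}, the algebras of one type
contribute $O(q^{m(L)-gu(L)})$ in total. Lemma \ref{lem:inequality} gives
\[
gu(L)-m(L)=(g-2)u(L)+\bigl(2u(L)-m(L)\bigr)\ge g/2,
\]
which proves the first assertion.

Let $g=2$. The types which are not simply ramified contribute $O(q^{-2})$. If
$L=L_{1}\times L'$ is simply ramified, then $L'\ne0$ because $n\ge3$, and so
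$I(L)=1$ by Lemma \ref{lem:unramified}. These algebras contribute at most
\[
(1+o(1))\Bigl(\sum_{L'}\frac{1}{\#\Aut(L')}\Bigr)
\Bigl(\sum_{L_{1}}\frac{q^{-\delta_{L_{1}}}}{2}\Bigr).
\]
The first sum is one, by the class equation of $S_{n-2}$. By
\eqref{eq:Krasner}, the second is $q^{-1}$ if $p\ne2$, and $(q-1)q^{-2}$ if $p=2$.
\end{proof}

We now return to the algebraically closed field $k$.

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Apply Proposition \ref{prop:lower} to a single divisor $E$ with center in
$X\setminus X^{\circ}$. Proposition \ref{prop:upper} gives
$q^{-1-a(E)}=O(q^{-g/2})$, that is, $a(E)\ge g/2-1$. If $g=2$ and two such
divisors had discrepancy zero, we would get
$(2+o(1))q^{-1}\le(1+o(1))q^{-1}$, which is absurd.
\end{proof}

\begin{cor}\label{cor:uniruled}
The variety $X$ is not separably uniruled. Any smooth proper variety birational
to $X$ has Kodaira dimension zero.
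\end{cor}

\begin{proof}
The form $\eta$ is regular along every divisor over $X$. Suppose that
$\PP^{1}\times Z\dashrightarrow X$ is dominant, generically finite and
separable, with $Z$ smooth. A divisorial valuation restricts to a multiple of a
divisorial valuation under a finite extension of function fields. Hence $\eta$
pulls back to a nonzero regular bicanonical form on $\PP^{1}\times Z$, which is
impossible.

Similarly, $\eta$ is regular on any smooth proper model $Y$. Conversely,
pluricanonical forms on $Y$ pull back injectively to regular forms on the
abelian variety $B$. So all the plurigenera of $Y$ are at most one.
\end{proof}

\section{Singularities of generalized Kummer varieties}\label{sec:Kummer}

From now on, $g=2$. We put $H:=\Hilb^{n}(A)$ and $K:=K_{n-1}(A)$. We use the
following facts, which hold in every characteristic (see
\cite[Section 7.4]{BK05}). The scheme $H$ is a smooth projective variety of
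dimension $2n$. The complement of the locus $H^{\circ}$ of reduced subschemes is
an irreducible divisor, whose general point consists of one double point and
$n-2$ simple points.

The surface $A$ acts on $H$ by translations, and $\Sigma(Z+a)=\Sigma(Z)+na$.
Hence $(a,Z)\mapsto(Z+a,a)$ is an isomorphism
\begin{equation}\label{eq:isotrivial}
A\times K\cong H\times_{\Sigma,A,[n]}A .
\end{equation}
For $\partial\in\Lie A$, we denote by $\tilde{\partial}$ the induced vector field
on $H$. The next lemma is Beauville's construction \cite{Bea83}. We include
a proof which works in all characteristics.

\begin{lem}\label{lem:symplectic}
There is an everywhere non-degenerate $2$-form $\theta$ on $H$ such that
\begin{equation}\label{eq:Hamilton}
\iota_{\tilde{\partial}}\theta=\Sigma^{*}(\iota_{\partial}\alpha)
\qquad(\partial\in\Lie A).
\end{equation}
\end{lem}

\begin{proof}
The form $\sum_{i}\mathrm{pr}_{i}^{*}\alpha$ on $A^{n}$ descends to a
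non-degenerate form $\theta$ on $H^{\circ}$. It satisfies \eqref{eq:Hamilton},
because $s^{*}\beta=\sum_{i}\mathrm{pr}_{i}^{*}\beta$ for every invariant
$1$-form $\beta$. Poles and degeneracy occur in codimension one. It is
therefore enough to consider a general point of $H\setminus H^{\circ}$, and we
are reduced to a double point in $\Hilb^{2}(A)$.

Choose \'etale coordinates $x,y$ such that $x$ generates the maximal ideal of
the double point, and write $\alpha=h\,dx\wedge dy$ with $h$ a unit. There are
\'etale coordinates $u_{0},u_{1},w_{0},w_{1}$ on $\Hilb^{2}(A)$ in which the
universal subscheme is given by
\[
f(x):=x^{2}+u_{1}x+u_{0}=0,\qquad y=w_{0}+w_{1}x .
\]
On this subscheme, $f'(x)\,dx=-(du_{0}+x\,du_{1})$. Summing over its two
points, we get
\[
\theta=-\sum_{i,j\in\{0,1\}}\Tr\Bigl(\frac{h\,x^{i+j}}{f'(x)}\Bigr)\,du_{i}\wedge dw_{j}.
\]
The functional $\Tr(\,\cdot\,/f'(x))$ on $\cO[x]/(f)$ takes the coefficient of
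$x$. It is regular and defines a perfect pairing. Since $h$ is a unit, the matrix
of coefficients is regular and invertible.
\end{proof}

\begin{lem}\label{lem:normal}
The scheme $K$ is a normal local complete intersection variety containing
$X^{\circ}$ as a dense open subset. The complement $K\setminus X^{\circ}$ has
codimension one, and the canonical sheaf of $K$ is generated by $\omega_{B}$.
\end{lem}

\begin{proof}
Let $T\subset H$ be an irreducible closed subset stable under translations.
Since $[n]$ is surjective, the closed fibers of $T\to A$ are translates of one
another. So $T\cap K$ has pure dimension $\dim T-2$. Taking $T=H$, we see that
$K$ is a local complete intersection of pure dimension $2n-2$. Taking
$T=H\setminus H^{\circ}$, we see that $K\cap H^{\circ}=X^{\circ}$ is dense in $K$
and that its complement has codimension one.

By Lemma \ref{lem:symplectic}, if $\Sigma$ is not smooth at $Z$, then
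$\tilde{\partial}$ vanishes at $Z$ for some $\partial\ne0$. Under the
identification $T_{Z}H=\Hom(\mathcal{I}_{Z},\cO_{Z})$, this means that
$\partial\mathcal{I}_{Z}\subset\mathcal{I}_{Z}$. At a point of $Z$, choose $x$ in
the maximal ideal with $\partial x$ a unit, and let $l$ be minimal with $x^{l}=0$
in the local ring of $Z$. Applying $\partial$ shows that $p\mid l$. Thus $Z$ has
no simple point.

As $n\ge3$, the non-smooth locus of $\Sigma$ is then a proper closed subset of
$H\setminus H^{\circ}$. It is stable under translations, so it meets $K$ in
codimension at least two. By Serre's criterion, $K$ is normal.

Finally, $\omega_{H}$ is trivial by Lemma \ref{lem:symplectic}, and so
$\omega_{K}$ is trivial by adjunction. A generator pulls back to a regular form
on $B^{\circ}$. This form extends to $B$, and hence is a constant multiple of
$\omega_{B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
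By Lemma \ref{lem:normal}, a divisor $E$ has the same discrepancy
$a(E)=\ord_{E}\omega_{B}\in\ZZ$ over $K$ as over $X$. Its center on $K$ meets
$X^{\circ}$ if and only if its center on $X$ does.

Let $E_{0}$ be a prime divisor of $K$ contained in $K\setminus X^{\circ}$. Then
$a(E_{0})=0$. By Theorem \ref{thm:quotient}, every other divisor with center
outside $X^{\circ}$ has discrepancy at least one. So does every exceptional
divisor whose center meets the smooth open set $X^{\circ}$. Thus $K$ is terminal.
The last assertion is Corollary \ref{cor:uniruled}.
\end{proof}

\section{Non-existence of smooth minimal models}\label{sec:models}

In this section, we prove the second part of Theorem \ref{thm:main}. The first
lemma is the argument of Koll\'ar and Szab\'o \cite{KS00}, with vector fields in
place of group actions.

\begin{lem}\label{lem:zero}
Let $\phi\colon V\dashrightarrow V'$ be a rational map of smooth varieties, with
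$V'$ proper. Let $\xi$ and $\xi'$ be vector fields on $V$ and $V'$ such that
$d\phi(\xi)=\xi'\circ\phi$ wherever $\phi$ is defined. If $\xi$ has a zero, then
so does $\xi'$.
\end{lem}

\begin{proof}
We use induction on $\dim V$, the case of a point being clear. Blow up a closed
point at which $\xi$ vanishes. The field $\xi$ lifts to the blowup and is tangent
to the exceptional divisor $P\cong\PP^{\dim V-1}$. Its restriction to $P$ comes
from a linear endomorphism, and so it vanishes at an eigenline. Since $V'$ is
proper, $\phi$ is defined at the generic point of $P$. The induction hypothesis
applies to $\phi|_{P}$.
\end{proof}

The second lemma is the usual comparison of terminal minimal models.

\begin{lem}\label{lem:small}
Let $Y$ be a smooth proper variety birational to $K$, with $K_{Y}$ nef. Then $Y$
and $K$ are isomorphic in codimension one.
\end{lem}

\begin{proof}
Let $\Delta$ be the divisor of $\omega_{B}$ on $Y$. It is nef, and it is
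effective because $K$ is canonical. For every divisor $E$ over $Y$, we have
\[
a(E)=a_{Y}(E)+\ord_{E}\Delta,
\]
where $a_{Y}(E)\ge0$ is the discrepancy over $Y$. If $E$ is a prime divisor on
$K$, then $a(E)=0$ and hence $\ord_{E}\Delta=0$. On a normal proper model
dominating $Y$ and $K$, the pull-back of $\Delta$ is therefore effective, nef and
exceptional over $K$. By the negativity lemma (\cite[Lemma 3.39]{KM98}; see
\cite[Section 2.3]{Bir16} for positive characteristic), it is zero.

Thus $a(E)=a_{Y}(E)$ for all $E$. Both $Y$ and $K$ are terminal, so on each of
them the prime divisors are exactly the $E$ with $a(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Suppose that $p\mid n$ and that such a model $Y$ exists. By Lemma
\ref{lem:small}, $Y$ and $K$ have a common open subset $V$ whose complement has
codimension at least two in each of them.

Let $G$ be the identity component of the group scheme $A[n]$. It acts on $K$ by
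translations. Being infinitesimal, it preserves $V$, and its action on $V$ is a
homomorphism of sheaves of algebras $\cO_{V}\to\cO_{V}\otimes\cO(G)$. Taking the
direct image under $V\hookrightarrow Y$, we obtain an action of $G$ on $Y$. Put
\[
H':=(A\times K)/G\quad\text{and}\quad Y':=(A\times Y)/G,
\]
where $\gamma\in G$ acts by $(a,z)\mapsto(a-\gamma,\gamma z)$. These actions are
free and preserve all affine open sets. So the quotients exist as varieties,
and the quotient maps are $G$-torsors. Both quotients contain $(A\times V)/G$ as
an open subset with complement of codimension at least two.

Multiplication by $n$ factors as $A\to A/G\to A$, and the second map is
\'etale. By \eqref{eq:isotrivial}, we have $H'\cong H\times_{A}(A/G)$. Thus $H'$
is a finite \'etale cover of $H$. The morphism $Y'\to A/G$ is smooth and
proper, since its base change by $A\to A/G$ is the projection $A\times Y\to A$.
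Hence the composite
\[
\rho\colon Y'\to A/G\to A
\]
is smooth and proper. On $(A\times V)/G$, it agrees with the map induced by
$\Sigma$.

Pull back $\theta$ and the fields $\tilde{\partial}$ to $H'$, restrict them to
$(A\times V)/G$, and extend them to the smooth variety $Y'$. The extension of
$\theta$ is non-degenerate in codimension one, and hence everywhere. Equality
\eqref{eq:Hamilton} becomes
\[
\iota_{\tilde{\partial}}\theta=\rho^{*}(\iota_{\partial}\alpha)
\quad\text{on }Y'.
\]
For $\partial\ne0$, the right side vanishes nowhere, because $\rho$ is smooth.
Therefore $\tilde{\partial}$ has no zero on $Y'$.

On the other hand, the Frobenius kernel of $A$ contains a subgroup scheme
$G_{1}$ of order $p$, isomorphic to $\alpha_{p}$ or $\mu_{p}$. Let $\partial$
span $\Lie G_{1}$. A disjoint union of $n/p$ translates of $G_{1}$ is a point of
$H$ fixed by $G_{1}$. So $\tilde{\partial}$ has a zero on $H$, and hence on $H'$.
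This contradicts Lemma \ref{lem:zero}, applied to $H'\dashrightarrow Y'$.
\end{proof}

\begin{cor}
If $g=2$, $n\ge3$ and $p\mid n$, then $X$ has no crepant resolution.
\end{cor}

\section{An ordinary example}\label{sec:example}

In this section, we evaluate the full sum in one family of cases. For $A$ over
$\FF_{q}$, the \emph{stringy point count} of $X$ in the sense of \cite{Yas17} is
\[
\#_{\mathrm{st}}X:=q^{d}\vol X^{\circ}(F)=q^{d}\sum_{L}\vol X_{L}.
\]
Computing such sums for non-linear wild actions is the point-counting form of
\cite[Problem 9.1]{Yas21}.

\begin{prop}\label{prop:example}
Suppose that $n=p$ is odd, and that $A$ is an ordinary abelian surface with
$A[p]\cong(\ZZ/p\ZZ)^{2}\times\mu_{p}^{2}$ over $\FF_{q}$. Then
\[
\#_{\mathrm{st}}X=\frac{\#H(\FF_{q})}{\#A(\FF_{q})}+(p^{2}-1)q^{p-1}
+p^{2}(p+1)\,\frac{(q-1)q^{p-2}\sum_{i=1}^{p-1}q^{-(p-2)i}}{1-q^{-(p-1)^{2}}}.
\]
\end{prop}

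\begin{proof}
Applying the argument of Proposition \ref{prop:formula} to $H^{\circ}$, with the
generator $\omega$ of $\omega_{H}$, we get
\[
\sum_{L}\frac{\vol A(L)}{\#\Aut(L)}=\vol H(F)=\frac{\#H(\FF_{q})}{q^{2p}}.
\]
So the first term of the formula is what we would obtain if every $I(L)$ were one.

If $L$ is not a totally ramified field, then the $e_{i}$ have greatest common
divisor one. Applying the proof of Lemma \ref{lem:unramified} to the maximal
unramified subfield of $L_{i}$ shows that $\Tr A(L)\supset e_{i}A(F)$. Hence
$I(L)=1$.

Let $L$ be a totally ramified field. Then $\epsilon(L)=1$, and
$\Tr A(L)\supset pA(F)$. On the factor $A(\FF_{q})$, the trace is multiplication
by $p$, with cokernel of order $p^{2}$. Kummer theory gives
\[
\hat{A}(\fm_{L})/p\cong H^{1}_{\mathrm{fl}}(\cO_{L},\mu_{p}^{2})\cong(\cO_{L}^{\times}/p)^{2},
\]
and likewise over $F$, with the trace corresponding to the norm. By local class
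field theory, $I(L)=p^{4}$ if $L/F$ is cyclic, and $I(L)=p^{2}$ otherwise.

By Serre's mass formula \cite{Ser78}, the sum of $q^{-\delta_{L}}/\#\Aut(L)$ over
all totally ramified $L$ is $q^{1-p}$. This gives the second term. By
Artin--Schreier theory, for each $j>0$ prime to $p$ there are
$p(q-1)q^{j-1-\lfloor j/p\rfloor}/(p-1)$ cyclic extensions with ramification
break $j$, and they have $\delta_{L}=(p-1)(j+1)$. Their additional contribution is
\[
q^{2p-2}(p^{4}-p^{2})\,\frac{q-1}{p-1}\sum_{j>0,\ p\nmid j}q^{-p-(p-2)j-\lfloor j/p\rfloor},
\]
which sums to the third term.
\end{proof}

For $p=3$, the formula reads
\[
\#_{\mathrm{st}}X=\frac{\#H(\FF_{q})}{\#A(\FF_{q})}+8q^{2}+\frac{36q^{3}}{q^{2}+1}.
\]
For every $p$, the last two terms are rational functions $R(q)$ satisfying
$q^{2p-2}R(q^{-1})=R(q)$. This agrees with the rationality and the Poincar\'e
duality asked for in \cite[Problem 9.3]{Yas21}.

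\section{Concluding remarks}\label{sec:remarks}

\subsection{Stringy invariants for non-ordinary surfaces}

Our proof needs only algebras of bounded discriminant, and the constant in
Proposition \ref{prop:trace} depends on the bound. In particular, we have not
shown that $\#_{\mathrm{st}}X$ is finite for every $A$. The delicate cases
should be $(n,p)=(3,3)$ and $(4,2)$, where \eqref{eq:wild} does not grow with
$\mu(L)$. An exact formula for $I(L)$ in non-Galois extensions would allow one to
extend Proposition \ref{prop:example} to all abelian surfaces.

\subsection{Moduli spaces of sheaves}

The Hilbert scheme can be replaced with a moduli space of stable sheaves on $A$,
and $K_{n-1}(A)$ with a fiber of its Albanese map. In general there is then no
description as a finite quotient, and the method of Sections
\ref{sec:untwisting} to \ref{sec:counting} does not apply. Do these fibers still
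have terminal singularities when their dimension is at least four?

\end{document}
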